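\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\gb}{\overline{\gamma}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\title{\bf A short justification of the viscous shallow-water\\ approximation without surface tension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract.} We give a simpler, self-contained proof of the theorem of {\sc D. Bresch} and {\sc P. Noble} which derives the viscous shallow-water equations from the free surface Navier-Stokes equations, with slip at the bottom and no surface tension. We absorb the boundary conditions into a single Lagrangian stress tensor and use norms averaged over the depth $\eps$. No estimate then contains a negative power of $\eps$. An explicit second order approximation is therefore accurate enough, and the solution is given by one contraction. The argument also removes the smallness assumption on the shallow-water solution, and it allows initial errors of size $\eps^{1/2}$ in $H^2$ in place of $\eps^{3/2}$.

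\section{Introduction}

We consider a thin layer of viscous incompressible fluid which slides over a flat bottom and whose upper surface is free. When the friction is weak, formal expansions reduce its motion to a viscous shallow-water system: see {\sc A. Oron, S.H. Davis, S.G. Bankoff} \cite{ODB} and {\sc J.-F. Gerbeau, B. Perthame} \cite{GP}. For a fixed depth, the local theory of the free boundary problem goes back to {\sc V.A. Solonnikov} \cite{Sol} and {\sc J.T. Beale} \cite{Be}. Energy methods were developed by {\sc D. Coutand, S. Shkoller} \cite{CS} and by {\sc Y. Guo, I. Tice} \cite{GT}. Thin films with surface tension are studied in \cite{BN1,USI}.

The case of zero surface tension is the main theorem of {\sc D. Bresch} and {\sc P. Noble} \cite[Theorem 2 and Corollary 1]{BN}, of which we know no other proof. They linearize in Lagrangian variables and treat the boundary nonlinearities as data in $H^{3/2}$ and $H^{-1/2}$. This costs powers of $1/\eps$, which they compensate with an approximate solution of high order. Their Korn inequality rests on a generalized eigenvalue problem for each Fourier mode, handled in part by computer algebra. They conclude with the Tychonoff theorem.

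Our proof avoids these steps. The boundary nonlinearities are traces of the tensor whose divergence gives the interior nonlinearities, so in the weak formulation they need no separate estimate. With averaged norms the linear theory is uniform in $\eps$, and a consistency error $O(\eps)$ suffices. A weaker Korn inequality, proved in a few lines, is enough. Finally, the terms which are not quadratically small are of lower order in time, and an exponential weight turns the problem into a contraction on the whole time interval.

Several ingredients are borrowed. The Lagrangian setting and the ansatz are those of \cite{BN}. The regularity class and the lifting of the divergence by a gradient appear in \cite{CS,BN}. Keeping Lagrangian error terms in divergence form is a known device, see for instance \cite{DM}. The Galerkin scheme after a Piola transformation follows \cite{GT}. The harmonic splitting in Korn's inequality is an idea of {\sc V.A. Kondratiev} and {\sc O.A. Oleinik} \cite{KO}; see \cite{LM} for other uniform Korn inequalities. The weighted norm is that of {\sc A. Bielecki} \cite{Bi}. No result of these papers is used in the proofs.

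Section 2 presents the equations and the main theorem. Section 3 contains the thin domain inequalities and the linear theory. The theorem is proved in Section 4, and Section 5 gives some closing comments.

\section{The free surface problem and its shallow-water approximation}

\subsection{The equations and the approximate solution}

The horizontal variable $x$ lies in $\X$, a product of two factors each equal to $\mathbb R$ or $\mathbb T$. We write $u=(u_H,u_V)$, $(\nabla u)_{ij}=\partial_ju_i$ and $D(u)=\nabla u+\nabla u^T$. In the scaling of \cite{BN}, the squared Froude number is $\eps F^2$ and the friction coefficient is $\eps\gb$, with $\gb\ge0$. Set $\mu=1/{\rm Re}$ and $g=1/F^2$, and replace the pressure $p$ by $P=g\,(p+z)/\eps-g$. The fluid fills $\{0<z<\eps h(t,x)\}$, and
\begin{equation}\label{NS}
\begin{array}{ll}
\partial_tu+u\cdot\nabla u+\nabla P=\mu\dv D(u),\qquad \dv u=0,&\\[2pt]
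u_V=0,\qquad \partial_zu_H=\eps\gb\,u_H&\text{on }z=0,\\[2pt]
(\mu D(u)-PI)n=-g(h-1)n,\qquad \eps(\partial_th+u_H\cdot\nabla_xh)=u_V\quad&\text{on }z=\eps h.
\end{array}
\end{equation}
With $d=\dv_xu_0$ and $\Sigma_0=D_x(u_0)+2dI$, the viscous shallow-water system is
\begin{equation}\label{SW}
\begin{array}{l}
\partial_th_0+\dv_x(h_0u_0)=0,\\[2pt]
h_0(\partial_tu_0+u_0\cdot\nabla_xu_0+g\nabla_xh_0)=\mu\dv_x(h_0\Sigma_0)-\mu\gb u_0 .
\end{array}
\end{equation}
We fix a finite $T>0$ and a solution of \eqref{SW} such that
\begin{equation}\label{hyp}
(h_0-1,u_0)\in C([0,T];H^6(\X)),\qquad \inf h_0>0 .
\end{equation}
The approximate solution is
\begin{equation}\label{ua}
\begin{array}{c}
\displaystyle u_{a,H}=(1+\eps\gb z)u_0+\frac{z^2}2u_2,\qquad u_{a,V}=-\int_0^z\dv_xu_{a,H},\\[8pt]
\displaystyle P_a=g(h_0-1)-2\mu d+\frac{z^2}{2}P_2,
\end{array}
\end{equation}
where
$$
u_2=\nabla_xd+\frac{\Sigma_0\nabla_xh_0-\gb u_0}{h_0},\qquad
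P_2=\partial_td+u_0\cdot\nabla_xd-d^2-\mu(\Delta_xd+\dv_xu_2).
$$
This is the second order ansatz of \cite{BN}, with the quadratic term of the pressure made explicit.

\subsection{Lagrangian formulation and main result}

Let $\Omega=\X\times(0,\eps)$. Integrals without a domain are taken over $\Omega$ for the {\it averaged measure} $\eps^{-1}dx\,dz$, and a dot denotes $\partial_t$. We set
$$
\V=\{\phi\in H^1(\Omega)^3:\ \phi_3|_{z=0}=0\},\qquad \V_\sigma=\{\phi\in\V:\ \dv\phi=0\}.
$$
The initial height is $\rho=h_0(0,\cdot)$, and $\eta^0(x,z)=(x,z\rho(x))$ parametrizes the initial layer. The unknowns are $v=u\circ\eta$ and $\pi=P\circ\eta$, where $\eta=\eta^0+\int_0^tv$. Define
$$
B={\rm adj}\,\nabla\eta,\qquad D_\eta v=\rho^{-1}\big(\nabla v\,B+(\nabla v\,B)^T\big),\qquad H=\frac1\eps\int_0^\eps\partial_z\eta_3\,dz-1 .
$$
The adjugate matrix $B$ is quadratic in $\nabla\eta$ and satisfies Piola's identity $\dv(B\phi)=\tr(B\nabla\phi)$. Hence $\dv(Bv)=0$ implies $\det\nabla\eta=\rho$, and then $D_\eta v=D(u)\circ\eta$. On $z=0$ we have $\eta_3=0$, so $B_{31}=B_{32}=0$ there. On $z=\eps$ we have $H=h\circ\eta_H-1$.

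Multiply \eqref{NS} by a test field, integrate by parts and change variables. The boundary terms are the integrals of $\mu\eps\gb B_{33}v\cdot\phi$ over $z=0$ and of $gH(B\phi)_3$ over $z=\eps$. The divergence theorem turns both into volume integrals, and \eqref{NS} becomes
\begin{equation}\label{Lag}
v\in\V,\qquad \dv(Bv)=0,\qquad \int\rho\,\dot v\cdot\phi+\cS_\eta(v,\pi)(\phi)+\cG_\eta(\phi)=0\quad\forall\phi\in\V,
\end{equation}
where
\begin{align*}
\cS_\eta(v,\pi)(\phi)&=\int(\mu D_\eta v-\pi I)B^T:\nabla\phi-\mu\gb\int\partial_z\big((\eps-z)B_{33}\,v\cdot\phi\big),\\
\cG_\eta(\phi)&=g\int B^T\nabla H\cdot\phi+HB^T:\nabla\phi .
\end{align*}
A {\it strong solution} is a solution of \eqref{Lag} for which the quantity
$$
\cE(v,\pi)=\sup_{(0,T)}\|v\|_{H^2(\Omega)}^2+\int_0^T\|v\|^2_{H^3(\Omega)}+\|\dot v\|^2_{H^1(\Omega)}+\|\pi\|^2_{H^2(\Omega)}+\|\dot\pi\|^2_{L^2(\Omega)}\,dt
$$
is finite; here the norms are the usual ones. For such solutions, integrating by parts backwards restores the equations and the boundary conditions. An $H^2$ velocity field on the initial layer is {\it compatible} if it is divergence free, satisfies the two conditions at the bottom, and has no tangential stress at the surface. As in \cite{BN}, the errors are
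$$
\overline u=v-u_a\circ\eta,\qquad \overline p={\rm Re}\,(\pi-P_a\circ\eta).
$$

\begin{theorem}\label{main}
Assume \eqref{hyp}. There are $\eps_0,\delta,K>0$ with the following property. For $\eps\le\eps_0$ and every compatible initial velocity with $\|\overline u(0)\|_{H^2(\Omega)}\le\delta\eps^{1/2}$, system \eqref{Lag} has a unique strong solution on $[0,T]$, and
$$
\cE(\overline u,\overline p)\le K\big(\|\overline u(0)\|^2_{H^2(\Omega)}+\eps^3\big).
$$
\end{theorem}

\begin{corollary}\label{cor}
Let $C_0>0$. If $\|\overline u(0)\|_{H^2(\Omega)}\le C_0\eps^{3/2}$ and $\eps$ is small, then $\eta(t,\cdot)$ maps $\Omega$ bijectively onto a layer $\{0<z<\eps h\}$ and defines a solution of \eqref{NS} on $[0,T]$. Moreover $\cE(\overline u,\overline p)=O(\eps^3)$ and $\|h-h_0\|_{L^\infty}+\|u-u_a\|_{L^\infty}=O(\eps)$.
\end{corollary}

\noindent{\bf Remarks.} (a) This contains Theorem 2 and Corollary 1 of \cite{BN}. There $(h_0-1,u_0)$ is small in $H^{2+s}$ with $s>4$, the initial error is $O(\eps^{3/2})$, and the stated bound is $K\eps^{3/2}$. We read all the exponents in that estimate as squares, as in the norm defined in \cite[Section 4]{BN}.

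(b) The theorem is unchanged if higher order terms are added to \eqref{ua}; see Step 5 in Section 4.

(c) For one horizontal variable, add a dummy periodic one. By uniqueness, the solution inherits the translation and reflection symmetries of the data.

\medskip
\noindent{\it The reference flow and the linear system.} We correct $u_a$ so that its horizontal mean over $0<z<\eps h_0$ is exactly $u_0$:
$$
u_*=u_a+\eps^2(-m,\ z\dv_xm),\qquad m=\tfrac12\gb h_0u_0+\tfrac16h_0^2u_2 .
$$
Then $\dv u_*=0$ and $u_{*,V}|_{z=0}=0$. By the first equation of \eqref{SW}, the pair $(u_*,h_0)$ satisfies the kinematic condition exactly. Let $\eta_*$ solve $\dot\eta_*=u_*\circ\eta_*$ with $\eta_*(0)=\eta^0$. It maps $\Omega$ onto $\{0<z<\eps h_0\}$ with Jacobian $\rho$. Put $v_*=\dot\eta_*$ and $\pi_*=P_a\circ\eta_*$, and write $B_*,D_*,\cS_*,\cG_*$ for the objects attached to $\eta_*$. The linear system to be studied is
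\begin{equation}\label{lin}
\begin{array}{c}
\displaystyle w\in\V,\qquad \dv(B_*w)=\dv W,\qquad w(0)=w^0,\\[2pt]
\displaystyle \int\rho\,\dot w\cdot\phi+\cS_*(w,q)(\phi)=\ell(\phi)\quad\forall\phi\in\V .
\end{array}
\end{equation}

\section{The linearized system in a thin domain}

From now on all norms refer to the averaged measure. Thus $\|f\|_k=\eps^{-1/2}\|f\|_{H^k(\Omega)}$ for $k\ge0$, and $H^{-1}$ is the dual of $H^1(\Omega)$, with norm $\|\cdot\|_{-1}$. Constants $C$ depend on $T,\mu,g,\gb$ and the bounds in \eqref{hyp}. They do not depend on $\eps\in(0,1]$ or on $t\in(0,T]$.

\subsection{Inequalities independent of the depth}

\subsubsection{Products}

The dilation of $\Omega$ onto $\X\times(0,1)$ preserves the averaged $L^p$ norms and decreases the norms of derivatives. Hence $\|f\|_{L^6}\le C\|f\|_1$ and $\|f\|_{L^\infty}\le C\|f\|_2$. By the Leibniz rule, H\"older's inequality and duality,
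\begin{equation}\label{prod0}
\|ff'\|_k\le C\|f\|_{\max(k,2)}\|f'\|_k\quad(k\ge-1),\qquad
\|ff'\|_{k-1}\le C\|f\|_1\|f'\|_k\quad(k=0,1).
\end{equation}
On the time interval $(0,t)$ we use the norms
$$
\|f\|_{Y^k_t}=\sum_{2j\le k}\|\partial_t^jf\|_{L^\infty H^{k-2j}}+\sum_{2j\le k+2}\|\partial_t^jf\|_{L^2H^{k+1-2j}},\qquad
\|f\|_{\A_t}=\|f\|_{L^\infty H^2}+\|\dot f\|_{L^2H^1},
$$
and we omit the index when $t=T$. Velocities will lie in $Y^2$, pressures and stresses in $Y^1$, forces in $Y^0$, and $\nabla\eta-I$ in $\A$. From the definitions and \eqref{prod0}, we have with uniform constants
\begin{equation}\label{prod}
\begin{array}{c}
Y^2\subset\A\subset Y^1\subset Y^0,\qquad \nabla Y^2\subset Y^1,\qquad\nabla\A\subset Y^0,\qquad\partial_tY^2\subset Y^0,\\[3pt]
\A\cdot Z\subset Z\ \text{ for }Z=\A,\,Y^1,\,Y^0,\qquad Y^1\cdot Y^1\subset Y^0,
\end{array}
\end{equation}
and $Y^k$ is an algebra for $k\ge2$. A constant may of course be added to a multiplier. By weak continuity in time, $\|f(0)\|_k\le\|f\|_{Y^k_t}$.

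Let $\Omega'=\X\times(-C\eps,C\eps)$, with the same measure. If $\Theta:\Omega\to\Omega'$ is uniformly bi-Lipschitz onto its image and $\|\nabla\Theta-I\|_2\le C$, then
\begin{equation}\label{comp}
\|f\circ\Theta\|_k\le C\|f\|_k,\qquad 0\le k\le3 .
\end{equation}
For $k=0$ this is a change of variables. The other cases follow by induction from $\nabla(f\circ\Theta)=(\nabla f\circ\Theta)\nabla\Theta$ and \eqref{prod0}.

\subsubsection{Gradient fields}

\begin{lemma}\label{helm}
{\rm(i)} There is a linear map $R:L^2\to\V$ with $\dv R\theta=\theta$ and $\|R\theta\|_{k+1}\le C\|\theta\|_k$ for $k=0,1,2$.

{\rm(ii)} There is an operator $Q$, uniformly bounded on $H^{-1}$, $L^2$ and $H^1$, which equals $R\dv$ on $\V$.

{\rm(iii)} Let $M$ be a symmetric positive matrix field with $M^{\pm1}$ uniformly bounded in $W^{1,\infty}$. Every $\Psi\in H^1$ can be written $M\Phi+\nabla\psi$, with $\Phi\in\V_\sigma$, $\psi|_{z=\eps}=0$ and $\|\Phi\|_1\le C\|\Psi\|_1$.
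\end{lemma}

\begin{proof}
Functions $\chi\in H^1$ vanishing on $z=\eps$ satisfy $\|\chi\|_0\le\eps\|\partial_z\chi\|_0$. By Lax-Milgram, there is a unique such function $\psi$ with
$$
\int M^{-1}(\nabla\psi-\Psi)\cdot\nabla\chi=-\int\theta\chi\qquad\text{for all such }\chi .
$$
Horizontal difference quotients bound $\nabla\nabla_x\psi$, and the equation $\dv M^{-1}(\nabla\psi-\Psi)=\theta$ then bounds $\partial_z^2\psi$. Thus $\|\nabla\psi\|_1\le C(\|\Psi\|_1+\|\theta\|_0)$. The natural boundary condition says that $M^{-1}(\nabla\psi-\Psi)\in\V$. Taking $\theta=0$ gives (iii).

For $M=I$ and $\Psi=0$, set $R\theta=\nabla\psi$. The higher estimates in (i) follow by differentiating in $x$ and using $\partial_z^2\psi=\theta-\Delta_x\psi$. For $M=I$ and $\theta=0$, set $Q\Psi=\nabla\psi$. This is an orthogonal projection in $L^2$ which is bounded on $H^1$, hence on $H^{-1}$ by duality. If $\Psi\in\V$, then $\int\Psi\cdot\nabla\chi=-\int\chi\dv\Psi$, so $Q\Psi=R\dv\Psi$.
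\end{proof}

\subsubsection{Korn's inequality}

\begin{lemma}\label{korn}
Let $h\in W^{2,\infty}(\X)$ with $\inf h>0$. Every $H^1$ field $u$ on $\{0<z<\eps h\}$ with $u_V|_{z=0}=0$ satisfies $\|\nabla u\|_0\le C(\|D(u)\|_0+\|u\|_0)$, where $C$ depends only on $\|h\|_{W^{2,\infty}}$ and $\inf h$.
\end{lemma}

\begin{proof}
Suppose first that $h=1$. The tensor $D(u)$ contains $\partial_zu_V$ and $s=\partial_zu_H+\nabla_xu_V$. It controls $\nabla_xu_H$, because $\|D_x(u_H)\|_0^2=2\|\nabla_xu_H\|_0^2+2\|\dv_xu_H\|_0^2$. It remains to bound $\nabla_xu_V$. Write $u_V=f_0+f_1$ with $f_0\in H^1_0(\Omega)$ and $f_1$ harmonic. Two integrations by parts give $\int\partial_zu_H\cdot\nabla_xf_0=\int\dv_xu_H\,\partial_zf_0$, so
$$
\|\nabla f_0\|_0^2=\int\nabla u_V\cdot\nabla f_0=\int s\cdot\nabla_xf_0+(\partial_zu_V-\dv_xu_H)\,\partial_zf_0\le C\|D(u)\|_0\|\nabla f_0\|_0 .
$$
Since $f_1$ vanishes on $z=0$, its horizontal Fourier mode of frequency $k\ne0$ is a multiple of $\sinh(|k|z)$. As $\sinh\le\cosh$, we get
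$$
\|\nabla_xf_1\|_0\le\|\partial_zf_1\|_0\le\|\partial_zu_V\|_0+\|\partial_zf_0\|_0\le C\|D(u)\|_0 .
$$
For general $h$, let $\Theta=(x,zh)$ and apply this to $\tilde u=\nabla\Theta^T(u\circ\Theta)$. Its third component $h\,u_V\circ\Theta$ vanishes at the bottom, and
$D(\tilde u)=\nabla\Theta^T(D(u)\circ\Theta)\nabla\Theta+2(u_V\circ\Theta)\nabla^2(zh)$.
\end{proof}

\subsection{Regularity of the reference flow}

By \eqref{SW} and \eqref{hyp}, $\partial_tu_0-\mu(\Delta_xu_0+3\nabla_x\dv_xu_0)\in L^\infty H^5$, so the energy estimate gives $u_0\in L^2H^7$. Differentiating \eqref{SW} in time, we find $u_0\in Y^6$ and $h_0-1\in Y^5$. Hence $u_2,m\in Y^4$, and $u_a,u_*,P_a$ are polynomials in $(\eps,z)$ with coefficients in $Y^3$. In particular they are bounded in $Y^3$ on $\Omega'$.

\begin{lemma}\label{flow}
The maps $\eta_*(t,\cdot)$ are uniformly bi-Lipschitz, and $\|v_*\|_{Y^2}+\|\pi_*\|_{Y^1}\le C$. If $Z$ is any of the matrices $\nabla\eta_*$, $B_*$ or $L:=B_*^{-1}=\rho^{-1}\nabla\eta_*$, then
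$$
\|Z-I\|_{L^\infty H^3}+\|\dot Z\|_{L^\infty H^2}+\|\ddot Z\|_{L^\infty L^2}\le C .
$$
\end{lemma}

\begin{proof}
On $\Omega'$, the gradient $\nabla u_*$ is bounded and $\nabla^2u_*$ is bounded in $L^2L^\infty$. By Gronwall's lemma, $\eta_*$ is uniformly bi-Lipschitz and $\nabla^2\eta_*$ is bounded. Differentiate $\dot\eta_*=u_*\circ\eta_*$ in space $j$ times, $1\le j\le4$. Each resulting term is either $(\nabla^iu_*\circ\eta_*)$ times bounded factors, with $i\le4$, or a factor in $L^2L^\infty$ times $\nabla^i\eta_*$, with $3\le i\le j$. Gronwall's lemma in $L^2$ therefore bounds $\nabla\eta_*-I$ in $L^\infty H^3$. The other bounds follow from \eqref{prod0}, \eqref{comp} and the identity $\partial_t(f\circ\eta_*)=(\partial_tf+u_*\cdot\nabla f)\circ\eta_*$.
\end{proof}

Lemma \ref{korn}, applied to $w\circ\eta_*^{-1}$, now gives
\begin{equation}\label{gard}
\|w\|_1\le C(\|D_*w\|_0+\|w\|_0),\qquad w\in\V .
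\end{equation}

\subsection{Well posedness of the linearized system}

\subsubsection{The stationary problem}

Fix a time and define a tensor $\cC$, acting on matrices, by
$$
\cC Z:Z'=\frac{\mu}{2\rho}\big(LZB_*+(LZB_*)^T\big):\big(LZ'B_*+(LZ'B_*)^T\big).
$$
Its entries are constants plus functions bounded in $H^3$. Multiplication by $L$ preserves $\V$, so \eqref{gard} with $w=LU$ gives $\int\cC\nabla U:\nabla U\ge C^{-1}\|U\|_1^2-C\|U\|_0^2$ on $\V$. Moreover $\cC(y\otimes e_3):(y\otimes e_3)\ge\mu\rho^{-1}|Ly|^2|B_*^Te_3|^2\ge C^{-1}|y|^2$ for $y\in\mathbb R^3$.

\begin{lemma}\label{stokes}
Let $(U,q)\in\V_\sigma\times L^2$, and suppose that $\Sigma=\cC\nabla U-qI-G$ satisfies $\int\Sigma:\nabla\Phi=\int f\cdot\Phi$ for all $\Phi\in\V$. Then, for $k=0,1,2$,
$$
\|U\|_{k+1}+\|q\|_k\le C\big(\|f\|_{\max(k-1,0)}+\|G\|_k+\|U\|_0\big).
$$
\end{lemma}

\begin{proof}
For $k=0$, test with $U$ and then with $Rq$. Let $k\ge1$ and argue by induction. For $j=1,2$, the pair $(\partial_jU,\partial_jq)$ solves the same problem with data $0$ and $\partial_jG-(\partial_j\cC)\nabla U-f\otimes e_j$; for $k=1$ this is justified by difference quotients. This bounds $\nabla_xU$ in $H^k$ and $\nabla_xq$ in $H^{k-1}$, hence $\nabla_x\Sigma$ in $H^{k-1}$. Since $\dv\Sigma=-f$, the vector $\Sigma e_3$ is bounded in $H^k$. So is $\partial_zU_3=-\dv_xU_H$, and therefore so is
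$$
\cC\big((\partial_zU_H,0)\otimes e_3\big)e_3-qe_3 .
$$
The two horizontal components of this vector form a uniformly positive linear system for $\partial_zU_H$. The third component then gives $q$.
\end{proof}

\subsubsection{The evolution problem}

A {\it load} is a pair $\ell=(f,G)\in Y^0\times Y^1$. It acts by $\ell(\phi)=\int f\cdot\phi+G:\nabla\phi$. We write
$$
\|\ell\|_{(t)}=\|f\|_{Y^0_t}+\|G\|_{Y^1_t},\qquad \|(w,q)\|_{(t)}=\|w\|_{Y^2_t}+\|q\|_{Y^1_t}.
$$
By \eqref{prod}, $\cS_\eta(v,\pi)$ and $\cG_\eta$ are loads as soon as $v\in\A$, $\nabla v,\pi\in Y^1$ and $\nabla\eta-I\in\A$. In particular $\|\cS_*(w,q)\|_{(t)}\le C\|(w,q)\|_{(t)}$.

Let $N=B_*(0)^Te_3=(-z\nabla_x\rho,1)$. A pair $(f,G)\in L^2\times H^1$ is {\it admissible} if $Ge_3$ is parallel to $N$ on both faces of $\Omega$. An integration by parts shows that this property depends only on the action of the pair on $\V$. For a compatible initial velocity $v^0$, the Navier condition and the vanishing of the tangential stress say exactly that $\cS_{\eta^0}(v^0,0)$ is admissible.

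\begin{proposition}\label{linear}
Let $\ell$ be a load, let $W\in Y^2$ take values in $\V$ with $W(0)=0$, and let $w^0\in H^2\cap\V$ satisfy $\dv(B_*(0)w^0)=0$. Assume that $\cS_{\eta^0}(w^0,0)-\ell(0)$ is admissible. Then \eqref{lin} has a unique solution in $Y^2\times Y^1$, and for all $t\in(0,T]$,
$$
\|(w,q)\|_{(t)}\le C\cD,\qquad \cD=\|w^0\|_2+\|\ell\|_{(t)}+\|W\|_{Y^2_t}.
$$
\end{proposition}

\begin{proof}
By Lemma \ref{flow}, multiplication by $L$ or $B_*$ is bounded on $Y^2_t$. Subtracting $LW$ from $w$ changes $\ell$ by a load of size $C\cD$ whose tensor part vanishes at time $0$. So we may assume $W=0$. Put $w=LU$ and $\phi=L\Phi$. The problem becomes: find $U(t)\in\V_\sigma$ with $U(0)=U^0:=B_*(0)w^0$ and
\begin{equation}\label{U}
\int M\dot U\cdot\Phi+\fb(U,\Phi)-\int q\dv\Phi=\mathcal F(\Phi)\qquad\forall\Phi\in\V,
\end{equation}
where
$$
M=\rho L^TL,\qquad \fb(U,\Phi)=\int\rho\,\dot LU\cdot L\Phi+\cS_*(LU,0)(L\Phi),\qquad \mathcal F(\Phi)=\ell(L\Phi).
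$$
By Lemma \ref{flow} and \eqref{prod0}, $M$ satisfies the hypothesis of Lemma \ref{helm} and $\dot M$ is bounded in $H^2$. The forms $\fb$ and $\dot\fb$ are bounded on $H^1\times H^1$, and $\|\mathcal F\|_{H^1(0,t;H^{-1})}\le C\cD$. The friction term is nonnegative, so \eqref{gard} gives $\fb(U,U)\ge C^{-1}\|U\|_1^2-C\|U\|_0^2$. This inequality implies uniqueness of $U$, and $q$ is then determined by testing with $R\theta$.

\smallskip
{\it Initial acceleration.} Let $(f,G)=\cS_{\eta^0}(w^0,0)-\ell(0)$ and $\kappa=Ge_3\cdot N/|N|^2$. The tensor $G'=G-\kappa B_*(0)^T$ satisfies $\|G'\|_1\le C\cD$, and $G'e_3=0$ on both faces by admissibility. If $\phi=L(0)\Phi$ with $\Phi\in\V_\sigma$, then $\int G:\nabla\phi=\int G':\nabla\phi=-\int\dv G'\cdot\phi$. Therefore, at time $0$,
\begin{equation}\label{acc}
|\mathcal F(\Phi)-\fb(U^0,\Phi)|\le C\cD\|\Phi\|_0\qquad\forall\Phi\in\V_\sigma .
\end{equation}

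{\it Existence.} Solve \eqref{U} by Galerkin's method in subspaces of $\V_\sigma$ which contain $U^0$, with $U_n(0)=U^0$. By \eqref{acc}, $\|\dot U_n(0)\|_0\le C\cD$. Differentiating in time and testing with $\dot U_n$ gives
$$
\frac d{dt}\int M\dot U_n\cdot\dot U_n+C^{-1}\|\dot U_n\|_1^2\le C\big(\|\dot U_n\|_0^2+\|U_n\|_1^2+\|\dot{\mathcal F}\|_{-1}^2\big).
$$
Since $\|U_n(s)\|_1^2\le2\|U^0\|_1^2+2T\int_0^s\|\dot U_n\|_1^2$, Gronwall's lemma applies. A weak limit $U$ solves \eqref{U} for $\Phi\in\V_\sigma$, and on $(0,t)$
$$
\|U\|_{L^\infty H^1}+\|\dot U\|_{L^\infty L^2}+\|\dot U\|_{L^2H^1}\le C\cD .
$$

{\it Second time derivative.} Let $s<s'$ and $\Psi\in H^1$. Write $\Psi=M(s)\Phi+\nabla\psi$ as in Lemma \ref{helm}. Elements of $\V_\sigma$ are orthogonal to $\nabla\psi$, so for almost all $s,s'$,
$$
\int\big(\dot U(s')-\dot U(s)\big)\cdot\Psi=\Big[\mathcal F(\Phi)-\fb(U,\Phi)\Big]_s^{s'}-\int\big(M(s')-M(s)\big)\dot U(s')\cdot\Phi .
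$$
The right side is at most $C\|\Psi\|_1\int_s^{s'}(\|\dot{\mathcal F}\|_{-1}+\|\dot U\|_1+\cD)$. Hence $\|\ddot U\|_{L^2H^{-1}}\le C\cD$.

\smallskip
{\it Pressure.} Define $q$ by $\int q\theta=\int M\dot U\cdot R\theta+\fb(U,R\theta)-\mathcal F(R\theta)$ for $\theta\in L^2$. Since $\Phi-R\dv\Phi\in\V_\sigma$, equation \eqref{U} holds for all $\Phi\in\V$. The bounds above give $\|q\|_{H^1(0,t;L^2)}\le C\cD$.

\smallskip
{\it Space regularity.} Write now $\ell=(f,G)$. In \eqref{U}, keep $\int(\cC\nabla U-qI):\nabla\Phi$ on the left and move the other terms to the right. Since $\nabla L$ and $\dot L$ are bounded in $H^2$, Lemma \ref{stokes} gives at almost every time
$$
\|U\|_{k+1}+\|q\|_k\le C\big(\|f\|_{k-1}+\|G\|_k+\|\dot U\|_{k-1}+\|U\|_k\big),\qquad k=1,2 .
$$
Take the supremum in time for $k=1$, and then the $L^2$ norm in time for $k=2$.
\end{proof}

\section{Existence, uniqueness and convergence for the full system}

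We prove Theorem \ref{main} and Corollary \ref{cor} in five steps. Let $v^0$ be the initial Lagrangian velocity and $w^0=v^0-v_*(0)$. Then $\|w^0-\overline u(0)\|_2\le C\eps^2$, and the hypothesis reads $\|\overline u(0)\|_2\le\delta$.

\medskip
\noindent{\it Step 1: Consistency.} We show that the residual
$$
r(\phi)=\int\rho\,\dot v_*\cdot\phi+\cS_*(v_*,\pi_*)(\phi)+\cG_*(\phi),\qquad\phi\in\V,
$$
is given by a load with $\|r\|_{(T)}\le C\eps$. With $\varphi=\phi\circ\eta_*^{-1}$, an integration by parts in Eulerian variables gives
$$
\eps\,r(\phi)=\int_{\{0<z<\eps h_0\}}f_*\cdot\varphi\,dx\,dz+\int_\X\big(\tau_1\cdot\varphi|_{z=\eps h_0}+\tau_0\cdot\varphi|_{z=0}\big)\,dx,
$$
where $f_*=\partial_tu_*+u_*\cdot\nabla u_*+\nabla P_a-\mu\Delta u_*$ and
\begin{align*}
\tau_1&=\big(\mu D(u_*)+(g(h_0-1)-P_a)I\big)\big|_{z=\eps h_0}\,(-\eps\nabla_xh_0,1),\\
\tau_0&=\mu(\eps\gb u_{*,H}-\partial_zu_{*,H},0)|_{z=0}=-\mu\gb\eps^3(m,0).
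\end{align*}

The field $f_*$ is a polynomial in $(\eps,z)$ with coefficients in $Y^1$. For $\eps=0$ its horizontal part is even in $z$ and its vertical part is odd. For $\eps=z=0$,
\begin{align*}
f_{*,H}&=\partial_tu_0+u_0\cdot\nabla_xu_0+g\nabla_xh_0-\mu(2\nabla_xd+\Delta_xu_0+u_2)=0,\\
\partial_zf_{*,V}&=-\partial_td-u_0\cdot\nabla_xd+d^2+P_2+\mu(\Delta_xd+\dv_xu_2)=0 .
\end{align*}
The first identity is \eqref{SW}, because $\dv_x\Sigma_0=\Delta_xu_0+3\nabla_xd$. The second is the definition of $P_2$. So every monomial of $f_*$ is divisible by $\eps$ or by $z^2$, and $\|f_*\|_{L^\infty H^1}+\|\partial_tf_*\|_{L^2L^2}\le C\eps$ on $\Omega'$.

The vector $\tau_1$ is a polynomial in $\eps$ with coefficients in $Y^2$. Since $\gb u_0+h_0(u_2-\nabla_xd)=\Sigma_0\nabla_xh_0$, the matrix in its definition equals
$$
\mu\begin{pmatrix}\Sigma_0&\eps\Sigma_0\nabla_xh_0\\ \eps(\Sigma_0\nabla_xh_0)^T&0\end{pmatrix}+O(\eps^2).
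$$
Thus $\tau_1$ is divisible by $\eps^2$, and $\tau=z(\tau_0+\tau_1)/(\eps h_0)-\tau_0$ satisfies $\|\tau\|_{Y^2}\le C\eps$. The boundary integral above is the integral of $\partial_z(\tau\cdot\varphi)$ over the layer. Hence $r$ is given by the pair
$$
\Big(\rho\,(f_*+\partial_z\tau)\circ\eta_*,\ \big((\tau\circ\eta_*)\otimes e_3\big)B_*^T\Big),
$$
and the bound follows from \eqref{prod}, \eqref{comp} and Lemma \ref{flow}.

\medskip
\noindent{\it Step 2: Dependence on the flow.} Let $\eta,\tilde\eta$ be two flows starting from $\eta^0$, whose velocities lie in $Y^2$ and take values in $\V$. Put $\xi=\eta-\tilde\eta$ and
$$
[\xi]_t=\|\nabla\xi\|_{\A_t}+\|\dot\xi\|_{Y^1_t}\le C\|\dot\xi\|_{Y^2_t}.
$$
We claim that for $(v,\pi)\in Y^2\times Y^1$, with $v$ taking values in $\V$,
\begin{equation}\label{lip}
\begin{array}{c}
\|(\cS_\eta-\cS_{\tilde\eta})(v,\pi)\|_{(t)}+\|Q((B-\tilde B)v)\|_{Y^2_t}\le C'[\xi]_t\,\|(v,\pi)\|_{(t)},\\[4pt]
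\|\cG_\eta-\cG_{\tilde\eta}\|_{(t)}\le C'[\xi]_t,
\end{array}
\end{equation}
where $C'$ also depends on a bound for the $Y^2$ norms of the two flow velocities.

The coefficients of $\cS_\eta$ and $\cG_\eta$ are polynomials in $\nabla\eta$ and $H$. Since $\A$ is an algebra and vertical averaging is bounded on $\A$, their differences are bounded in $\A_t$ by $C'[\xi]_t$. The estimates for $\cS$ and $\cG$ then follow from \eqref{prod}.

For the remaining term, let $B(\alpha,\beta)$ be the symmetric bilinear expression in $\nabla\alpha,\nabla\beta$ with $B(\eta,\eta)={\rm adj}\,\nabla\eta$. If the third components of $\alpha,\beta,\gamma$ vanish at the bottom, so does that of $B(\alpha,\beta)\gamma$. Moreover $\dv(B(\alpha,\beta)\gamma)=\tr(B(\alpha,\beta)\nabla\gamma)$ is the polarization of $3\det$, which is symmetric in $\alpha,\beta,\gamma$. By Lemma \ref{helm}(ii), $Q(B(\alpha,\beta)\gamma)$ is symmetric too. With $\zeta=\eta+\tilde\eta$, the field $W=Q((B-\tilde B)v)$ therefore satisfies
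$$
W=R\tr\big(B(\xi,\zeta)\nabla v\big),\qquad
\dot W=Q\big(B(\xi,\zeta)\dot v+B(\xi,\dot\zeta)v+B(\zeta,v)\dot\xi\big).
$$
The symmetry has removed the gradient from $\dot\xi$ in the last term. The trace in the first formula is a product in $\A\cdot Y^1$, which bounds $W$ in $L^\infty H^2\cap L^2H^3$. The three terms in the second formula are products in $\A\cdot Y^0$, $\A\cdot Y^1$ and $Y^1\cdot Y^1$, which bounds $\dot W$ in $Y^0$. Each product contains one factor $\nabla\xi\in\A$ or $\dot\xi\in Y^1$, and one factor controlled by $\|v\|_{Y^2_t}$. This proves \eqref{lip}.

\medskip
\noindent{\it Step 3: The fixed point.} Let $\omega=(w,q)\in Y^2\times Y^1$, with $w$ taking values in $\V$. Set $(v,\pi)=(v_*,\pi_*)+\omega$ and $\eta=\eta_*+\int_0^tw$. Let $\cT\omega$ be the solution of \eqref{lin} with initial value $w^0$ and
$$
\ell=-r+(\cS_*-\cS_\eta)(v,\pi)+\cG_*-\cG_\eta,\qquad W=Q\big((B_*-B)v\big).
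$$
Since $\eta(0)=\eta_*(0)$, we have $W(0)=0$ and $\ell(0)=-r(0)$. The pair $\cS_{\eta^0}(w^0,0)+r(0)$ acts on $\V$ as $\cS_{\eta^0}(v^0,\pi_*(0))+\cG_{\eta^0}+(\rho\dot v_*(0),0)$. It is admissible, because the pressure and gravity terms only add multiples of $B_*(0)^T$ to the tensor. So Proposition \ref{linear} applies. The fixed points of $\cT$ are exactly the solutions of \eqref{Lag} in $Y^2\times Y^1$ with $v(0)=v^0$. By Step 1, $\|\cT0\|_{(T)}\le C(\|w^0\|_2+\eps)$.

For two arguments $\omega,\tilde\omega$, the difference of the loads is
$$
(\cS_*-\cS_\eta)(\omega-\tilde\omega)+(\cS_{\tilde\eta}-\cS_\eta)(\tilde v,\tilde\pi)+\cG_{\tilde\eta}-\cG_\eta,
$$
and the difference of the fields $W$ splits in the same way. If $\|\omega\|_{(T)}\le1$, Proposition \ref{linear} and \eqref{lip} give
\begin{equation}\label{diff}
\|\cT\omega-\cT\tilde\omega\|_{(t)}\le C_1\|\omega\|_{(T)}\|\omega-\tilde\omega\|_{(t)}+\tilde C\,[\eta-\tilde\eta]_t .
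\end{equation}
Here $C_1\ge1$, and $\tilde C$ depends on a bound for $\|\tilde\omega\|_{(T)}$.

For $\lambda\ge1$, introduce the norm $|\omega|_\lambda=\sup_{t\le T}e^{-\lambda t}\|\omega\|_{(t)}$. If $\dot\xi=w$ and $\xi(0)=0$, then, with a constant independent of $\lambda$,
\begin{equation}\label{gain}
\begin{aligned}
{[\xi]_t}&\le C\Big(\|w(0)\|_1+\|w\|_{L^1H^3}+\|\dot w\|_{L^1H^1}+\|w\|_{L^2H^2}+\|\dot w\|_{L^2L^2}\Big)\\
&\le C\|w(0)\|_1+C\lambda^{-1/2}e^{\lambda t}|\omega|_\lambda .
\end{aligned}
\end{equation}
For the two $L^1$ norms, cut $(0,t)$ into intervals of length $1/\lambda$, apply Cauchy-Schwarz on each, and sum a geometric series. For the two $L^2$ norms, integrate the bound $\|w(s)\|_2+\|\dot w(s)\|_0\le Ce^{\lambda s}|\omega|_\lambda$. Combining \eqref{diff} and \eqref{gain}, and enlarging $\tilde C$, we obtain
\begin{equation}\label{contr}
|\cT\omega-\cT\tilde\omega|_\lambda\le\big(C_1\|\omega\|_{(T)}+\tilde C\lambda^{-1/2}\big)|\omega-\tilde\omega|_\lambda+\tilde C\|w(0)-\tilde w(0)\|_1 .
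\end{equation}

Take the value of $\tilde C$ corresponding to $\|\tilde\omega\|_{(T)}\le1$, and fix $\lambda$ with $\tilde C\lambda^{-1/2}\le1/4$. Consider the closed set
$$
\mathcal B=\big\{\omega:\ w(0)=w^0,\ |\omega|_\lambda\le e^{-\lambda T}/(4C_1)\big\}.
$$
On $\mathcal B$ we have $C_1\|\omega\|_{(T)}\le1/4$, so $\cT$ is $\frac12$-Lipschitz there. Taking $\tilde\omega=0$ in \eqref{contr} gives $|\cT\omega|_\lambda\le\frac12|\omega|_\lambda+C(\|w^0\|_2+\eps)$. If $\delta$ and $\eps_0$ are small, $\mathcal B$ thus contains $\cT0$ and is mapped into itself. The contraction principle provides a solution $\omega$, with
\begin{equation}\label{est}
\|\omega\|_{(T)}\le C(\|\overline u(0)\|_2+\eps).
\end{equation}

\noindent{\it Step 4: Uniqueness.} Let $\tilde\omega$ be any other fixed point, of any size. Then \eqref{contr} holds for every $\lambda\ge1$, with $C_1\|\omega\|_{(T)}\le1/4$ and no last term. Taking $\lambda$ large gives $\tilde\omega=\omega$.

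It remains to check that every strong solution $(v,\pi)$ lies in $Y^2\times Y^1$. Here $\eps$ is fixed and constants may depend on it. By interpolation, $\pi\in L^\infty H^1$. So $\ell=\cS_\eta(v,\pi)+\cG_\eta$ is a load $(f,G)$, and $\rho\dot v=\dv G-f\in L^\infty L^2$. Only $\ddot v\in L^2H^{-1}$ is missing.

Given $\Psi\in H^1$, use a fixed linear lifting of traces to choose $\psi(t)\in H^2\cap H^1_0$ with $\partial_z\psi=\Psi_3\,\partial_z\eta_3/\rho$ on $z=0$. Since $B_{33}\partial_z\eta_3=\rho$ there, $\phi=\Psi-B^T\nabla\psi$ lies in $\V$. The constraint gives $\dv(B\dot v)=-\dv(\dot Bv)$, so
$$
\int\dot v\cdot\Psi=-\ell(\phi/\rho)-\int\dot Bv\cdot\nabla\psi .
$$
As $\nabla\eta-I\in H^1(0,T;H^2)$, the maps $\Psi\mapsto\phi$ and $\Psi\mapsto\nabla\psi$ are $H^1$ in time with values in the bounded operators on $H^1$. Both $\ell$ and $\dot Bv\in Y^1\cdot\A$ belong to $H^1(0,T;H^{-1})$. Hence so does $\dot v$.

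\medskip
\noindent{\it Step 5: Comparison with $(u_a,P_a)$.} Let $\xi=\eta-\eta_*$. By \eqref{est}, $\xi$ is small in $L^\infty H^3$, hence in $W^{1,\infty}$, after decreasing $\delta$ and $\eps_0$. So the maps $\eta_*+s\xi$, $0\le s\le1$, are uniformly bi-Lipschitz. They take values in $\Omega'$, since their third component vanishes at $z=0$. By \eqref{prod0} and \eqref{comp},
$$
\|f\circ\eta-f\circ\eta_*\|_k=\Big\|\int_0^1\nabla f\circ(\eta_*+s\xi)\,ds\cdot\xi\Big\|_k\le C\|f\|_{k+1}\|\xi\|_3,\qquad 0\le k\le3 .
$$
Let $f$ be bounded in $Y^3$. Apply this inequality to $f$, $\partial_tf$ and $\nabla f$, and use $\partial_t(f\circ\eta)=\partial_tf\circ\eta+(\nabla f\circ\eta)v$. We find that $f\circ\eta-f\circ\eta_*$ is bounded by $C\|\omega\|_{(T)}$ in $L^\infty H^2\cap L^2H^3\cap H^1(0,T;H^1)$. Now
$$
\overline u=w+(u_*\circ\eta_*-u_*\circ\eta)+(u_*-u_a)\circ\eta,\qquad
\mu\overline p=q+(P_a\circ\eta_*-P_a\circ\eta),
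$$
and $\|u_*-u_a\|_{Y^2}\le C\eps^2$. With \eqref{comp} and \eqref{est}, this gives
$$
\eps^{-1}\cE(\overline u,\overline p)\le C(\|\overline u(0)\|_2^2+\eps^2),
$$
which is the estimate of Theorem \ref{main} in averaged norms.

The argument is the same if $(u_a,P_a)$ is changed by $O(\eps)$ in $Y^2\times Y^1$. This allows any finite number of further terms $\eps^iz^jc(t,x)$, with $c\in Y^2$ and $i\ge1$ or $j\ge4$ in the velocity, and with $c\in Y^1$ and $i\ge1$ or $j\ge3$ in the pressure. This is Remark (b).

Finally, on each face of $\Omega$ the map $x\mapsto\eta_{*,H}$ is the flow of a Lipschitz field on $\X$. Its small Lipschitz perturbation $x\mapsto\eta_H$ is therefore a homeomorphism of $\X$. So the bi-Lipschitz map $\eta$ sends the two faces onto $\{z=0\}$ and onto a graph $\{z=\eps h\}$, and it sends $\Omega$ onto the layer between them. Since $h\circ\eta_H-h_0\circ\eta_{*,H}$ is the vertical mean of $\partial_z\xi_3$, we have $\|h-h_0\|_{L^\infty}\le C\|\xi\|_{L^\infty H^3}$. Together with $\|\overline u\|_{L^\infty}\le C\|\overline u\|_2$, this proves Corollary \ref{cor}. \hfill$\Box$

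\section{Conclusion}

Written with one stress tensor and averaged norms, the free surface problem is stable around the shallow-water flow uniformly in the depth. The convergence theorem of \cite{BN} then reduces to the explicit computation of Step 1. It holds on any bounded time interval on which the shallow-water solution satisfies \eqref{hyp}. As in \cite{BN}, the constants depend on the length of that interval. Estimates uniform in time would require decay properties of \eqref{SW}, which we have not used.

\end{document}
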